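\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\MLS}{\operatorname{MLS}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{A counterexample to volume semi-rigidity for negatively curved Finsler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every closed, negatively curved Riemannian manifold of dimension at least three has two $C^1$-small reversible Finsler perturbations, both of negative flag curvature, such that the second has longer closed geodesics and smaller Holmes--Thompson volume than the first. Thus the Finsler form of the Croke--Dairbekov--Sharafutdinov conjecture holds only in dimension two.
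\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed, connected $n$-manifold. All Finsler metrics on $M$ will be reversible, smooth off the zero section, and strongly convex. If such a metric $F$ has negative flag curvature, then each non-trivial free homotopy class contains exactly one closed geodesic, and the \emph{marked length spectrum} $\MLS_F$ assigns to the class the length of this geodesic. We write $\Vol(F)$ for the \emph{Holmes--Thompson volume}, which is the symplectic volume of the unit co-ball bundle divided by the volume $\omega_n$ of the Euclidean unit ball. For a Riemannian metric these are the usual notions.

Burns and Katok conjectured that a negatively curved Riemannian metric is determined by its marked length spectrum \cite{BK}. A one-sided conjecture, going back to Croke, Dairbekov and Sharafutdinov \cite{CDS}, predicts that for two such metrics
\begin{equation}\label{eq:cds}
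\MLS_g\le \MLS_{g'}\quad\Longrightarrow\quad \Vol(g)\le \Vol(g').
\end{equation}
This is known for surfaces and within a conformal class \cite{CD}, and for sufficiently close metrics \cite{GL}. Gogolev and Marshall Reber \cite{GMR} placed it among two ``semi-rigidity'' problems: does an inequality of marked length spectra give a diffeomorphism which shrinks volume, or even one which shrinks length? By Moser's theorem, the first problem is equivalent to \eqref{eq:cds}. They answered the second problem negatively, for Riemannian and for Finsler metrics.

Both sides of \eqref{eq:cds} are invariants of the geodesic flow, so it is natural to ask whether the implication holds for Finsler metrics. There is good evidence that it should. Cossarini and Sabourau proved it on surfaces, assuming only that the shorter metric is Anosov \cite{CS}. For the corresponding problem with boundary distances, Ivanov proved the inequality for simple metrics on the two-dimensional disc \cite{Iv2}, and for sufficiently close simple metrics in every dimension \cite{Iv3}; he raised the general question in \cite[Section 4]{Iv1}. On the other side, Burago and Ivanov found that a flat disc in a normed space can have more area than a chain with rational coefficients and the same boundary \cite{BI1}, but such a chain is not a metric on the same manifold. Our main result shows that \eqref{eq:cds} fails for Finsler metrics in every dimension above two, with the curvature hypothesis kept for both metrics.

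\begin{theorem}\label{thm:main}
Let $(M,g)$ be a closed, connected, negatively curved Riemannian manifold of dimension $n\ge3$. Then there are reversible Finsler metrics $F_-$ and $F_+$ of negative flag curvature, arbitrarily $C^1$-close to $g$, and an $\epsilon>0$ such that
\[
\MLS_{F_+}>(1+\epsilon)\MLS_{F_-}\qquad\text{and}\qquad \Vol(F_+)<\Vol(F_-).
\]
In particular, there is no volume shrinking diffeomorphism $(M,F_+)\to(M,F_-)$.
\end{theorem}

\begin{rem}
Three comments are in order.
\begin{enumerate}
\item The restriction $n\ge 3$ is necessary by \cite{CS}.
\item Up to a final rescaling, both metrics agree with $g$ outside a thin tube around a geodesic segment. Placing this tube in a large ball of the universal cover, the same proof gives two negatively curved simple Finsler metrics on the $n$-disc, of which one has boundary distances at least as large as the other and smaller volume.
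\item We do not settle \eqref{eq:cds} for Riemannian metrics. The theorem shows that a proof in that case cannot rest only on negative curvature, reversibility and the symplectic geometry of the flow.
\end{enumerate}
\end{rem}

Here is the idea of the proof. Near a geodesic, a Finsler metric is described by a time-dependent Hamiltonian with $n-1$ degrees of freedom. Lengths are then measured by a generating function, and volume by the integral of the Hamiltonian, that is, by the Calabi invariant. We start from two degenerate systems with one degree of freedom which have the same Calabi invariant, although the generating function of the second lies above that of the first. This is consistent with the two-dimensional theorems because the orbits for which the inequality is strict have measure zero. We then let both systems depend on the momentum of a second degree of freedom. The Calabi invariants remain equal, but now the inequality is strict along an open set of orbits of the shorter system. Lengthening these orbits increases the volume and preserves the inequality.

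Most of the work goes into realizing both systems with negative curvature, since they are very far from each other in the $C^2$ sense. For the longer one we separate the time scales of the two degrees of freedom. For the shorter one we use a defocusing impulse with a carefully chosen profile. Inserting a Hamiltonian diffeomorphism along a geodesic is a device used by Burago and Ivanov \cite{BI2}, and changing volume through the Calabi invariant is the mechanism of \cite{ABHS}. Our cutoffs at nested scales follow Gromov's local flexibility lemma, for which see \cite{BH}.

Section \ref{sec:prelim} collects facts about the curvature of Hamiltonian systems and proves two lemmas. Section \ref{sec:outline} reduces Theorem \ref{thm:main} to a statement about Hamiltonians, which is proved in Section \ref{sec:construction}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m=n-1\ge2$. Given a Hamiltonian $H(t,x,p)$ on $\R^m\times\R^m$ and one of its orbits, let $\Lambda(t)$ be the space of solutions of the linearized system whose $x$-component vanishes at time $t$. This curve of Lagrangian subspaces is the \emph{Jacobi curve} of the orbit. It is \emph{positive} if $H_{pp}>0$. In that case, a time-dependent linear symplectic change of variables preserving $\{x=0\}$ brings the linearized Hamiltonian to the form
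\[
\tfrac12|p|^2+\tfrac12\langle \cR(t)x,x\rangle .
\]
The symmetric matrix $\cR(t)$ is the \emph{curvature}. It is unique up to conjugation by a constant orthogonal matrix. We call a curve \emph{negatively curved} if it is positive and $\cR(t)<0$ for all $t$, and we call $H$ negatively curved if all of its Jacobi curves are. This is a pointwise condition on a finite jet of $H$. We use the following standard facts; see \cite{AG,AD}.

\begin{enumerate}[(C1)]
\item The eigenvalues of $\cR(t)$ do not change when a constant symplectic map is applied to the curve, and they depend continuously on its $3$-jet at $t$. Up to conjugation, $\cR$ is a polynomial in the coefficients of the linearized Hamiltonian and their first two derivatives, whose own coefficients are smooth functions of $H_{pp}$.
\item The curvature of a direct sum is the direct sum of the curvatures. A positive curve of lines in the plane with slope $\mu(t)$ has curvature $-y''/y$, where $y=|\mu'|^{-1/2}$. For the Hamiltonian $\frac12\lambda(t)p^2$, one may take $y=\lambda^{-1/2}$.
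\item The subspaces of a negatively curved curve are pairwise transverse. If $\cR(t)=-I$ for large $|t|$, then the limits $\Lambda(\pm\infty)$ exist, and transversality extends to them.
\item Suppose that the unit co-spheres of a Finsler metric are locally given by the covectors $-H(t,x,p)\,dt+p\cdot dx$. Then its geodesics are the orbits of $H$, and length is the action $\int p\cdot dx-H\,dt$. The flag curvatures are the values on unit vectors of the quadratic form $(dt/ds)^2\cR+\frac12\{t,s\}I$, where $s$ is arclength and $\{t,s\}$ is the Schwarzian derivative.
\end{enumerate}

Our reference Hamiltonian is $H_0=\frac12(|p|^2-|x|^2)$, which has curvature $-I$. We label its orbits by the points $z=(\xi,\eta)$ of $P=\R^m\times\R^m$ through the symplectic maps
\[
\Psi_t(\xi,\eta)=(x,p)=\tfrac1{\sqrt2}\,(e^{-t}\xi+e^t\eta,\ e^t\eta-e^{-t}\xi).
\]
Its Jacobi curve is $\Lambda_0(t)=\{\xi+e^{2t}\eta=0\}$, with $\Lambda_0(-\infty)=\{\xi=0\}$ and $\Lambda_0(\infty)=\{\eta=0\}$.

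A Hamiltonian $K(t,z)$ on $P$ generates a flow $\Phi_t$ by $\dot\xi=\partial_\eta K$, $\dot\eta=-\partial_\xi K$. Our Hamiltonians on $P$ vanish for large $|t|$, and their flows start at $t=-\infty$. The maps $\Psi_t\circ\Phi_t$ form the flow of $H_0+K\circ\Psi_t^{-1}$, whose Jacobi curves are $D\Phi_t(z)^{-1}\Lambda_0(t)$. If $K$ has compact support, then the action $\int(\eta\cdot\dot\xi-K)\,dt$ of each orbit and the integral $\iint K\,dz\,dt$ depend only on the final map $\Phi_\infty$; see \cite[Chapters 9 and 10]{MS}.

The first lemma lets us replace $\Lambda_0$ by another curve on a bounded part of $P$, without changing the final map. Here and below, $\beta\colon P\to[0,1]$ is a fixed bump function equal to $1$ near the origin.

\begin{lemma}\label{lem:linear}
Let $\Lambda$ be a negatively curved curve in $P$ with curvature $-I$ for large $|t|$ and with $\Lambda(\pm\infty)=\Lambda_0(\pm\infty)$. Given a compact interval, we can modify $\Lambda$ outside of it so that $\Lambda$ is still negatively curved, $\Lambda(t)=\Lambda_0(t)$ for $|t|\ge T_0$, and the following holds. For every ball $U\subset P$ there is a compactly supported Hamiltonian isotopy $G_t$, equal to the identity for $|t|\ge T_0$, such that
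\begin{itemize}
\item every curve $DG_t(z)^{-1}\Lambda_0(t)$ is negatively curved, and
\item on $U$ the map $G_t$ is linear and $DG_t^{-1}\Lambda_0(t)=\Lambda(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cR$ be the curvature of $\Lambda$, and consider the curves with curvature $\sigma\cR-(1-\sigma)I$, where $\sigma\in[0,1]$. Using (C3), we place them in $P$, smoothly in $\sigma$, so that their limits are $\Lambda_0(\pm\infty)$. For $\sigma=0$ we get a curve $\{\xi+e^{2t}Q\eta=0\}$ with $Q>0$, and we deform $Q$ to $I$. Altogether this gives a smooth family $\Lambda_\sigma$ of negatively curved curves from $\Lambda_0$ to $\Lambda$.

If $T_1$ is large and $\pm t\ge T_1$, then $\Lambda_\sigma(t)=A^\pm_\sigma\Lambda_0(t)$, where $A^\pm_\sigma$ is a smooth family of symplectic maps preserving $\Lambda_0(\pm\infty)$ and $A_0^\pm=I$. Replace $A_\sigma^\pm$ by $A^\pm_{\sigma\psi((|t|-T_1)/L)}$, where $\psi$ decreases smoothly from $1$ to $0$ on $[0,1]$. The map $\diag(e^{-t},e^t)$ carries $\Lambda_0(t+\cdot)$ to $\Lambda_0(\cdot)$, and conjugation by it is uniformly bounded on the stabilizer of $\Lambda_0(\pm\infty)$ for $\pm t\ge0$. By (C1), the new curvature is $-I+O(1/L)$ for $|t|\ge T_1$. Taking $L$ large, we have arranged that $\Lambda_\sigma(t)=\Lambda_0(t)$ for all $\sigma$ and all $|t|\ge T_0=T_1+L$.

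By (C3), we can write $\Lambda_\sigma(t)=\{\xi+e^{2t}Q_\sigma(t)\eta=0\}$ with $Q_\sigma(t)>0$. Thus $\Lambda_\sigma(t)=B_\sigma(t)^{-1}\Lambda_0(t)$ for $B_\sigma=\diag(Q_\sigma^{-1/2},Q_\sigma^{1/2})$. For a large integer $J$, write $B_{j/J}=B_{(j-1)/J}E_j$. Then $E_j(t)$ is the time-one map of a quadratic Hamiltonian which is $O(1/J)$ together with its $t$-derivatives. Multiply this Hamiltonian by $\beta(z/r_j)$, and let $\hat E_j(t)$ be the new time-one map. By homogeneity, $D\hat E_j(t)-I$ and its first three $t$-derivatives are $O(1/J)$, uniformly in $z$ and $r_j$.

Set $G_t=\hat E_1(t)\circ\dots\circ\hat E_J(t)$, where $r_1\gg\dots\gg r_J$ and $r_J$ is large compared to $U$. On $U$ we have $G_t=B_1(t)$. Near any point of $P$, the map $G_t$ equals $B_{(j-1)/J}(t)\circ\hat E_j(t)$ for some $j$. By (C1), all the curves $DG_t(z)^{-1}\Lambda_0(t)$ are negatively curved once $J$ is large.
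\end{proof}

The second lemma is the inequality on which the example rests. Let
\[
q(x)=\tfrac12\dist(x,\Z)^2,\qquad r(x)=\tfrac12\{x\}(1-\{x\}),\qquad D(s,e)=\tfrac12q(s-e)+\tfrac12q(s+e)+r(e),
\]
where $\{x\}$ is the fractional part. The functions $q$ and $r$ are even and periodic, with means $1/24$ and $1/12$. As distributions, $q''\le1$ and $r''\ge-1$.

\begin{lemma}\label{lem:ineq}
We have $r(e)=\max_p\{q(p)-\frac12(p-e)^2\}$ and $D(s,e)\ge q(s)$. Moreover, $D(s,e)\ge\frac18$ whenever $s,e\in[\frac14,\frac34]$.
\end{lemma}

\begin{proof}
The function $f(x)=\frac12x^2-q(x)=\max_{j\in\Z}(jx-\frac12j^2)$ is convex and piecewise linear, and its slope jumps by $1$ at each point of $\frac12+\Z$. Its Legendre transform is the piecewise linear interpolation of $\frac12j^2$, namely $\frac12e^2+r(e)$. This is the first assertion.

For the others we may assume that $0\le e\le\frac12$. Then
\[
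D(s,e)-q(s)=\tfrac12e-\tfrac12\big(f(s+e)+f(s-e)-2f(s)\big).
\]
The interval $(s-e,s+e)$ contains at most one corner of $f$, so the second difference is at most $e$. If $|s-\frac12|\le\frac14\le e$, then it equals $e-|s-\frac12|$, and so $D(s,e)=\frac18+\frac12(s-\frac12)^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{Outline of the Proof}\label{sec:outline}

The metrics $F_+$ and $F_-$ will be modeled on the Hamiltonians $H^+$ and $H^-+S$ of the following claim. Recall that raising a Hamiltonian lowers its Lagrangian.

\begin{claim}\label{claim:local}
There are $T>0$ and smooth functions $H^+$, $H^-$ and $S\ge0$ on $[-T,T]\times\R^{2m}$, with $H^\pm-H_0$ and $S$ compactly supported in $(-T,T)\times\R^{2m}$, such that:
\begin{enumerate}
\item\label{it:curv} $H^+$, $H^-$ and $H^-+S$ are negatively curved;
\item\label{it:vol} $\iiint(H^+-H^--S)\,dt\,dx\,dp>0$;
\item\label{it:len} if an orbit of $H^+$ on $[-T,T]$ meets $\supp(H^+-H^-)$, then its action is strictly larger than the action, for the Lagrangian of $H^-+S$, of some curve in $\R^m$ with the same endpoints.
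\end{enumerate}
\end{claim}

We first deduce the theorem from this claim.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose an embedded $g$-geodesic segment $\gamma\colon[-T-1,T+1]\to M$. Such a segment exists because the vectors tangent to self-intersecting geodesics lie in a countable union of $(n+1)$-dimensional submanifolds of the unit tangent bundle, and $n+1<2n-1$.

Take Fermi coordinates $(t,y)$ along $\gamma$. For $\theta>0$, write $y=\theta x$, and write the unit covectors near $dt$ as
\[
\big(1-\theta^2H^\theta(t,x,p)\big)\,dt+\theta p\cdot dy.
\]
As $\theta\to0$, the function $H^\theta$ converges smoothly on compact sets to $H_*=\frac12|p|^2+\frac12\langle\cR(t)x,x\rangle$, where $\cR(t)<0$ is the Jacobi operator of $\gamma$.

We begin by turning $H_*$ into $H_0$ on a large set. Let $\psi(t)\in[0,1]$ be supported in $(-T-1,T+1)$ and equal to $1$ on $[-T,T]$, and put
\[
\hat H=H_*+\frac1J\sum_{j=1}^J\beta\big((x,p)/r_j\big)\,\psi(t)\,(H_0-H_*),\qquad r_1\gg\dots\gg r_J .
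\]
Near any point, after rescaling $(x,p)$ by a suitable $r_j$, this is an $O(1/J)$ smooth perturbation of a quadratic Hamiltonian with curvature $(1-\sigma\psi)\cR-\sigma\psi I$ for some $\sigma\in[0,1]$. Hence $\hat H$ is negatively curved for large $J$. We take $r_J$ so large that $\hat H=H_0$ on a product of $[-T,T]$ with a ball containing the supports in Claim \ref{claim:local}, as well as all the orbits and curves in \eqref{it:len} and their momenta.

Define $F_+$ by replacing $H^\theta$ with $H^\theta+(\hat H-H_*)+(H^+-H_0)$, and by making the symmetric change near $-dt$. Define $F_-$ and an auxiliary metric $F_-^*$ in the same way, with $H^-+S$ and $H^-$ in place of $H^+$. For small $\theta$ the new co-spheres are smooth and strongly convex, so these are reversible Finsler metrics. They are $O(\theta)$-close to $g$ in $C^1$.

Away from the compact set of covectors that we have changed, the flag curvatures are those of $g$. On this set the Hamiltonians converge smoothly to negatively curved ones, and $ds/dt\to1$ together with its derivatives along orbits. By (C4), all three metrics have negative flag curvature for small $\theta$. Comparing the co-balls and using \eqref{it:vol}, we get
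\[
\Vol(F_-)-\Vol(F_+)=\frac{2\theta^{2m+2}}{\omega_n}\iiint(H^+-H^--S)\,dt\,dx\,dp>0 .
\]

It remains to compare lengths. The orbits in \eqref{it:len} form a compact family, so the strict inequality there persists for small $\theta$. Let $c$ be a closed $F_+$-geodesic. Each time the covector of $c$, or its negative, enters the rescaled support of $H^+-H^-$, the geodesic is making a passage through the tube between $t=-T$ and $t=T$. Distinct passages do not overlap. By \eqref{it:len} and (C4), each of them can be replaced by a curve in the tube which has the same endpoints and whose $F_-$-length is less than the $F_+$-length of the passage. At all other times the co-spheres of $F_+$ and $F_-^*$ agree near the covector of $c$. Since $S\ge0$, this gives $F_-(\dot c)\le F^*_-(\dot c)=F_+(\dot c)$ at those times.

Therefore $\MLS_{F_-}\le\MLS_{F_+}$. Multiplying $F_+$ by $1+2\epsilon$, with $\epsilon$ small enough to keep the volume inequality, finishes the proof.
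\end{proof}

To prove Claim \ref{claim:local}, we first build periodic versions of $H^+$ and $H^-$, in Claims \ref{claim:long} and \ref{claim:short}. We then cut them off on a ball so large that the boundary errors are negligible.

\subsection{Construction of the Hamiltonians}\label{sec:construction}

Fix a small $\alpha>0$, and put
\[
u=(-\alpha,1,0,\dots,0),\qquad v=(\alpha,1,0,\dots,0),\qquad \nu=u\cdot v=1-\alpha^2 .
\]
We will use the two linear functions
\[
\ell=u\cdot\xi+v\cdot\eta,\qquad w=\eta_2-\xi_2
\]
on $P$. A \emph{periodic system} consists of a curve $\Lambda$ satisfying the hypotheses of Lemma \ref{lem:linear} and a smooth family of Hamiltonians $K_\sigma(t,z)$, $\sigma\in[0,1]$, with flows $\phi^\sigma_t$, such that:
\begin{itemize}
\item $K_0=0$, and the family has compact support in $t$;
\item each $K_\sigma(t,\cdot)$ is a $\Z^2$-periodic function of $(\ell,w)$;
\item every curve $D\phi^\sigma_t(z)^{-1}\Lambda(t)$ is negatively curved.
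\end{itemize}
We write $K=K_1$, and we let $\overline K$ be the time integral of the mean of $K$ over $\R^2/\Z^2$. Modifying $\Lambda$ as in Lemma \ref{lem:linear}, outside the time support of the family, gives another periodic system. We will always make this modification.

Consider an orbit of $K$ which starts at $z=(\xi,\eta)$ and ends at $z'=(\xi',\eta')$. For $T\in[T_0,\infty]$, let $z_T$ be the point with
\[
z-z_T\in\Lambda_0(-T),\qquad z'-z_T\in\Lambda_0(T).
\]
The map $z\mapsto z_T$ is a local diffeomorphism by (C3), and it is at bounded distance from the identity. Hence it is a diffeomorphism of $P$. We can therefore define the \emph{generating function}
\begin{equation}\label{eq:hT}
h_T(z_T)=\oint\eta\cdot d\xi-\int K\,dt ,
\end{equation}
where the second integral is taken along the orbit, and the first along the orbit closed up by the segments from $z'$ to $z_T$ and from $z_T$ to $z$. This is a periodic function of $\ell(z_T)$ and $w(z_T)$. By compactness of the torus, $h_T\to h_\infty$ uniformly as $T\to\infty$.

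We write $h=h_\infty$. Since $z_\infty=(\xi,\eta')$, we have
\begin{equation}\label{eq:h}
h(s,e)=\int\big((\eta(t)-\eta')\cdot\dot\xi(t)-K\big)\,dt,\qquad s=u\cdot\xi+v\cdot\eta',\quad e=\eta_2'-\xi_2 .
\end{equation}
As usual, if $K$ varies while $(\xi,\eta')$ is held fixed, then the variation of $h$ is minus the integral of the variation of $K$ along the orbit.

We will compare both generating functions with
\[
\cM(s,e)=\max_{y\in\R}\Big\{D(s+y,e)-\frac{y^2}{2\alpha^2}\Big\}.
\]
In the next two claims, $\delta>0$ is a smoothing parameter, and $o(1)$ denotes a function which tends to zero uniformly as $\delta\to0$ with $\alpha$ fixed. We begin with the longer system.

\begin{claim}\label{claim:long}
There is a constant $C_0$ such that, for all small $\alpha$ and $\delta$, there is a periodic system $(\Lambda^+,K^+_\sigma)$ with
\[
\overline{K^+}\ge-\tfrac1{12}-C_0\alpha^3,\qquad h^+\ge\cM-o(1).
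\]
\end{claim}

\begin{proof}
Let $q_\delta$ be a mollification of $q$ at scale $\delta$, so that $q_\delta''\le1$. We also need a smoothing of $q$ from above. Put $\kappa=\alpha^{3/2}$, and fix a compactly supported function $\omega\ge0$ which is smooth away from $0$ and equals $|x|/2$ near $0$. Add $\kappa\,\omega((x-x_0)/\kappa)$ to $q$ at each corner $x_0$. The result is a smooth periodic function $\hat q\ge q$ with mean $\frac1{24}+O(\alpha^3)$ and with $\alpha^2|\hat q''|=O(\alpha^{1/2})$.

\smallskip
\emph{Step 1: The curve.} Let $N$ be large. Put $\vartheta_j(t)=t$ for $j\ne2$. Choose $\vartheta_2$ so that $\vartheta_2(t)=Nt$ on $[-3,3]$, $\vartheta_2'\ge1$, $\vartheta_2'=1$ for large $|t|$, and $|(\log\vartheta_2')''|\le1$. Define
\[
\Lambda^+(t)=\{\xi_j+e^{2\vartheta_j(t)}\eta_j=0\text{ for all }j\}.
\]
Let $\tau_j=(1+e^{-2\vartheta_j})^{-1}$ and $\lambda_j=\tau_j'$. In the symplectic coordinates
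\[
x_j=(1-\tau_j)\xi_j+\tau_j\eta_j,\qquad p_j=\eta_j-\xi_j,
\]
this is the Jacobi curve of $\frac12\sum\lambda_jp_j^2$. By (C2), its $j$th curvature is
\[
-(\vartheta_j')^2-\tfrac14\big((\log\vartheta_j')'\big)^2+\tfrac12(\log\vartheta_j')''<0.
\]

\smallskip
\emph{Step 2: The Hamiltonian.} Fix functions $\chi_1$ and $\chi_3$ of integral one, supported in $[-3,-2]$ and $[2,3]$. Fix also $\psi(t)\in[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. Let $\chi_2=\lambda_2\psi/\int\lambda_2\psi$, and note that $\int\lambda_2\psi\to1$ as $N\to\infty$. We set $K^+_\sigma=\sigma K^+$, where
\[
K^+=-\tfrac12\chi_1(t)\,\hat q(\ell-w)-(1-\delta)\chi_2(t)\,q_\delta(w)-\tfrac12\chi_3(t)\,\hat q(\ell+w).
\]
The bound on $\overline{K^+}$ is immediate.

\smallskip
\emph{Step 3: Curvature.} The three terms have disjoint time supports, and each is a function of one linear form, which is conserved while that term acts. So we can check the three time intervals separately, treating $\hat q''$ and $q_\delta''$ as constants along the orbit.

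On $[-1,1]$ we have $w=p_2$, and the only change in the linearized Hamiltonian is that $\lambda_2$ is multiplied by
\[
1-\sigma(1-\delta)\,q_\delta''\,\psi(t)\Big/\int\lambda_2\psi .
\]
For large $N$ this factor is at least $\delta/2$, and it is bounded in $C^2$ independently of $N$. Since $\lambda_2^{-1/2}$ is a multiple of $\cosh Nt$, fact (C2) shows that the second curvature is $-N^2+O(N)$. The other curvatures equal $-1$.

On $[-3,-2]$ the linearized Hamiltonian acquires the term $-\frac14\sigma\chi_1\hat q''\,(\ell-w)^2$, where
\[
\ell-w=\alpha p_1+2(x_2-\tau_2p_2).
\]
First keep only $\alpha p_1$ in this linear form. The system then splits, and $\lambda_1$ changes by $O(\alpha^{1/2})$ in $C^2$. For small $\alpha$, all curvatures are therefore at most $-\frac12$. To restore the remaining part, substitute $x_2=\lambda_2^{1/2}\tilde x_2$ and $p_2=\lambda_2^{-1/2}\tilde p_2$. The split Hamiltonian now has fiberwise Hessian independent of $N$, and its coefficients are bounded in $C^2$ by a polynomial in $N$. On the other hand,
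\[
x_2-\tau_2p_2=\lambda_2^{1/2}\tilde x_2-\tau_2\lambda_2^{-1/2}\tilde p_2
\]
has coefficients which are $O(e^{-N})$ in $C^2([-3,-2])$. By (C1), restoring this part changes the curvature by an amount which tends to zero as $N\to\infty$. The interval $[2,3]$ is handled in the same way, using $\ell+w=\alpha p_1+2(x_2+(1-\tau_2)p_2)$. Thus we have a periodic system once $N$ is large in terms of $\alpha$ and $\delta$.

\smallskip
\emph{Step 4: The generating function.} The quantity $k=\eta_1-\xi_1$ is conserved by the flow of $K^+$, and
\[
\ell-w=2\xi_2+\alpha k,\qquad \ell+w=2\eta_2+\alpha k .
\]
Hence the three stages preserve $\xi_2$, $w$ and $\eta_2$, respectively. Let $p$ be the value of $w$ during the second stage, and put $y=-\alpha(\xi_1'-\xi_1)$. Then $k=\eta_1'-\xi_1+y/\alpha$, so $\ell-w=s+y-e$ during the first stage and $\ell+w=s+y+e$ during the third. During the second stage $\xi_2$ changes by $e-p$.

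In \eqref{eq:h}, the term $(\eta_1(t)-\eta_1')\dot\xi_1$ integrates to $-\frac12(\xi_1'-\xi_1)^2$. The term $(\eta_2(t)-\eta_2')\dot\xi_2$ vanishes outside the second stage and integrates to $-\frac12(e-p)^2$. Therefore
\[
h^+(s,e)=\Big[\tfrac12\hat q(s+y-e)+\tfrac12\hat q(s+y+e)-\frac{y^2}{2\alpha^2}\Big]+\Big[(1-\delta)q_\delta(p)-\tfrac12(p-e)^2\Big].
\]
The equations for $\dot\xi_1$ and $\dot\xi_2$ give
\[
y=\tfrac12\alpha^2\big(\hat q'(s+y-e)+\hat q'(s+y+e)\big),\qquad p-e=(1-\delta)q_\delta'(p).
\]
So $y$ and $p$ are critical points of the two brackets. Both brackets are strictly concave, so they are maximized at these points. Since $\hat q\ge q$, the first assertion of Lemma \ref{lem:ineq} gives $h^+\ge\cM-o(1)$.
\end{proof}

We turn to the shorter system. The point of the next claim is that its gain of order $\alpha^2$ beats the loss of order $\alpha^3$ above.

\begin{claim}\label{claim:short}
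There is a constant $c_0>0$ such that, for all small $\alpha$ and $\delta$, there is a periodic system $(\Lambda^-,K^-_\sigma)$ with
\[
\overline{K^-}=-\tfrac1{12}-c_0\alpha^2,\qquad h^-\le\cM+o(1).
\]
\end{claim}

\begin{proof}
Let $W$ be a mollification of $r$ at scale $\delta$, using an even kernel. Then $W$ has mean $\frac1{12}$, we have $W''\ge-1$, and $W'(l)=\frac12-l$ near $[\frac18,\frac14]$. We start with the Hamiltonians $-\sigma\chi(t)W(\ell)$, where $\chi\ge0$ has compact support and integral one. Put $X(t)=\int_{-\infty}^t\chi$. The flow preserves $\ell$ and is given by
\begin{equation}\label{eq:shear}
(\xi,\eta)\mapsto\big(\xi-\sigma X(t)W'(\ell)\,v,\ \eta+\sigma X(t)W'(\ell)\,u\big).
\end{equation}
Its derivative is $\Sigma_{\sigma X(t)W''(\ell)}$, where $\Sigma_c(\xi,\eta)=(\xi-c\ell v,\eta+c\ell u)$ is the flow of $-\frac12\ell^2$ at time $c$.

\smallskip
\emph{Step 1: The curve.} Let $\eta^*=\eta-\ell u$, which is the $\eta$-component of $\Sigma_{-1}z$. Note that $u\cdot\xi+v\cdot\eta^*=\alpha^2\ell$. Define
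\[
\hat\xi_1=\frac{\xi_1-\alpha\xi_2}{\sqrt\nu},\qquad
\hat\eta_1=\frac{\eta_1^*+\alpha\eta_2^*}{\sqrt\nu},\qquad
\hat\xi_2=\frac{u\cdot\xi}{\alpha\sqrt\nu},\qquad
\hat\eta_2=\frac{v\cdot\eta^*}{\alpha\sqrt\nu},
\]
and leave the other coordinates unchanged. These coordinates are symplectic. Indeed,
\[
d\eta\wedge d\xi=d\eta^*\wedge d\xi+\alpha^{-2}d(v\cdot\eta^*)\wedge d(u\cdot\xi),\qquad
\xi_1\eta_1^*+\xi_2\eta_2^*=\hat\xi_1\hat\eta_1+\alpha^2\hat\xi_2\hat\eta_2,
\]
and $\alpha^2+\nu=1$. Moreover,
\begin{equation}\label{eq:coeff}
\alpha\ell=\sqrt\nu\,(\hat\xi_2+\hat\eta_2),\qquad w-\ell=\eta_2^*-\xi_2 .
\end{equation}
Set
\[
\Lambda^*(t)=\{\hat\xi+e^{2t}\hat\eta=0\},\qquad \Lambda^-(t)=\Sigma_{-X(t)}\Lambda^*(t).
\]
Then $\Lambda^-$ has curvature $-I$ for large $|t|$, and its limits are $\{\xi=0\}$ and $\Sigma_{-1}\{\eta^*=0\}=\{\eta=0\}$.

\smallskip
\emph{Step 2: Curvature.} The curves to be checked are $\Sigma_{-cX(t)}\Lambda^*(t)$, where $c=1+\sigma W''$ ranges over a bounded subset of $[0,\infty)$. They differ from $\Lambda^*$ only in the $(\hat\xi_2,\hat\eta_2)$-plane. There, in the coordinates $(\hat\eta_2+\hat\xi_2)/\sqrt2$ and $(\hat\eta_2-\hat\xi_2)/\sqrt2$, they are lines of slope
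\[
\mu(t)=-\coth t-cAX(t),\qquad A=2\nu/\alpha^2 .
\]
We now choose $\chi$. Let $\zeta(x)=1-(1+x^2)^{-1/2}$, let $\psi$ be an even cutoff equal to $1$ near $0$, and for small $\tau>0$ put
\[
\chi(t)=\frac{a(t)}{\sinh^2t},\qquad a(t)=c_\tau\,\tau\,\psi(t)\,\zeta(t/\tau).
\]
The function $\chi$ is smooth. The constant $c_\tau$ which makes $\int\chi=1$ converges to $\big(\int x^{-2}\zeta(x)\,dx\big)^{-1}$ as $\tau\to0$, so $a=O(\tau)$.

We have $\mu'=(1-cAa)/\sinh^2t$, so the curve is positive for $t\neq0$ when $\tau$ is small. It is also positive at $t=0$, where $-1/\mu$ has derivative $1$. In (C2) we may take $y=f(a)\sinh t$, with $f(a)=(1-cAa)^{-1/2}$, and then
\[
\frac{y''}{y}=1+\frac{f'(a)\,(a''+2a'\coth t)+f''(a)\,(a')^2}{f(a)} .
\]
Here $f'$ and $f''$ are non-negative and bounded. In $a''+2a'\coth t$, the terms containing derivatives of $\psi$ are $O(\tau)$. Since $t\coth t\ge1$ and $x\zeta'(x)\ge0$, the remaining term is at least $c_\tau\psi/\tau$ times the value at $x=t/\tau$ of
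\[
\zeta''+\frac{2\zeta'}{x}=\frac1{x^2}\Big(\frac{x^3}{(1+x^2)^{3/2}}\Big)'\ge0 .
\]
Hence the curvature is at most $-1+O(\tau)$, at $t=0$ by continuity. We fix $\tau$ small in terms of $\alpha$ and $\delta$, and obtain a periodic system.

\smallskip
\emph{Step 3: The generating function.} For $\sigma=1$, equations \eqref{eq:h} and \eqref{eq:shear} give
\begin{equation}\label{eq:se}
s=\ell+\nu W'(\ell),\qquad e=w+W'(\ell),\qquad h=W(\ell)+\frac{(s-\ell)^2}{2\nu}.
\end{equation}
As a function of $\ell$ with $s$ fixed, the last expression is strictly convex, and the first equation says that we are at its critical point. Therefore
\[
h=h_*(s)+o(1),\qquad h_*(s)=\min_l\Big\{r(l)+\frac{(s-l)^2}{2\nu}\Big\}.
\]
We claim that $h_*\le\cM$. By Lemma \ref{lem:ineq} and symmetry, it suffices to find, for each $s\in[0,\frac12]$, a number $y$ with $h_*(s)\le q(s+y)-y^2/(2\alpha^2)$. If $s\le\nu/2$, take $l=0$ and $y=\alpha^2s/\nu$; both resulting values equal $s^2/(2\nu)$. If $|s-\frac12|\le\alpha^2/2$, take $l=\frac12+(s-\frac12)/\alpha^2$ and $y=\frac12-s$; both values equal
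\begin{equation}\label{eq:cap}
\frac18-\frac{(s-\frac12)^2}{2\alpha^2}.
\end{equation}

There is room to spare on the set $Z$ of initial points for which, modulo $\Z$,
\[
\ell\in[\tfrac18,\tfrac14]\qquad\text{and}\qquad w-\ell\in[-\tfrac14,\tfrac14].
\]
For these points \eqref{eq:se} gives $s=\frac12+\alpha^2(\ell-\frac12)$ and $e\in[\frac14,\frac34]$, modulo $\Z$. By \eqref{eq:cap} and the last assertion of Lemma \ref{lem:ineq},
\begin{equation}\label{eq:room}
h_*(s)+\frac{\alpha^2}{32}\le\frac18\le D(s,e)\le\cM(s,e).
\end{equation}

\smallskip
\emph{Step 4: Lengthening the orbits in $Z$.} Fix a non-zero smooth periodic function $b(\ell,w)\in[0,1]$ supported in $Z$, and a function $\chi_0\ge0$ of integral one supported in $[0,1]$. Let $\rho_t$ be the flow of $-\epsilon\alpha^2\chi_0(t)b$, and let $\phi_t$ be the flow \eqref{eq:shear} with $\sigma=1$. The composition $\phi_t\circ\rho_t$ is generated by
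\[
-\chi(t)W(\ell)-\epsilon\alpha^2\chi_0(t)\,b\circ\phi_t^{-1},
\]
which is again a periodic function of $(\ell,w)$.

The Jacobi curves change only for $z\in\supp b$. This set is invariant under $\rho_t$, and $W''=-1$ on it, so there the new curves are $D\rho_t(z)^{-1}\Lambda^*(t)$. By \eqref{eq:coeff}, the forms $\alpha\ell$ and $\alpha w$ have coefficients bounded independently of $\alpha$ in the coordinates $(\hat\xi,\hat\eta)$. Thus the Hessian of $\alpha^2b$ in these coordinates is uniformly bounded. So are its time derivatives along the flow, because $\ell$ and $w$ evolve by an equation with uniformly bounded smooth coefficients. It follows that $D\rho_t-I$ and its first three $t$-derivatives are $O(\epsilon)$ in these coordinates. By (C1), there is an $\epsilon_0\in(0,\frac1{32}]$, \emph{independent of $\alpha$ and $\delta$}, such that the curves are negatively curved for all $\epsilon\le\epsilon_0$.

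Let $K^-_\sigma$ be the family obtained by first turning on $W$ and then increasing $\epsilon$ from $0$ to $\epsilon_0$. Since $\phi_t$ preserves the area of the $(\ell,w)$-torus, we have $\overline{K^-}=-\frac1{12}-c_0\alpha^2$, where $c_0$ is $\epsilon_0$ times the mean of $b$.

Finally, $\partial_\epsilon h=\alpha^2b(z)$ by the variation formula. The bijections $z\mapsto z_\infty$ agree outside $\supp b$ for all $\epsilon$, so the image of $\supp b$ does not depend on $\epsilon$. Hence $h$ increases by at most $\alpha^2/32$ on this image, where \eqref{eq:room} holds, and it is unchanged elsewhere. This proves that $h^-\le\cM+o(1)$.
\end{proof}

It remains to cut off the two systems.

\begin{proof}[Proof of Claim \ref{claim:local}]
Choose $\alpha$ so that $C_0\alpha^3<c_0\alpha^2/2$, and then $\delta$ so that $h^+>h^--c_0\alpha^2/4$. Subtract from $K^+_\sigma$ the product of $\sigma$ with a compactly supported function of $t$ of integral $c_0\alpha^2/4$. This leaves the flows unchanged, and we now have
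\[
h^+>h^-\qquad\text{and}\qquad\overline{K^+}>\overline{K^-}.
\]
Fix $T$ so large that $h_T^+>h_T^-$, and so that $T-1$ exceeds the constant $T_0$ of Lemma \ref{lem:linear} for both systems. In particular, $K^\pm_\sigma=0$ for $|t|\ge T-1$.

\smallskip
\emph{Step 1: The Hamiltonians $H^\pm$.} For large $R$, choose $\sigma_R\colon P\to[0,1]$ equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge R+\sqrt R$, with derivatives of each positive order $O(R^{-1/2})$. Let
\[
L^\pm(t,z)=K^\pm_{\sigma_R(z)}(t,z),
\]
and let $\phi_t^\pm$ be its flow. The orbits have length bounded independently of $R$. Along each of them, $L^\pm$ differs by $O(R^{-1/2})$, together with its derivatives, from $K^\pm_\sigma$ for a constant $\sigma$. By periodicity and (C1), all the curves $D\phi_t^\pm(z)^{-1}\Lambda^\pm(t)$ are negatively curved for large $R$.

Apply Lemma \ref{lem:linear} to $\Lambda^\pm$ and the ball $|z|\le 2R$ to get isotopies $G^\pm_t$. Let $H^\pm$ be the compactly supported perturbation of $H_0$ whose flow is $\Psi_t\circ G^\pm_t\circ\phi^\pm_t$. Its Jacobi curves are the curves just considered when $|z|\le 2R$, and they are $DG_t^\pm(z)^{-1}\Lambda_0(t)$ otherwise. So $H^\pm$ is negatively curved. Since $G_t^\pm$ ends at the identity, it affects neither actions nor the Calabi invariant. By periodicity,
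\begin{equation}\label{eq:gain}
\iiint(H^+-H^-)=\iint(L^+-L^-)=\big(\overline{K^+}-\overline{K^-}+o(1)\big)\,\omega_{2m}R^{2m}\qquad\text{as }R\to\infty .
\end{equation}

\smallskip
\emph{Step 2: Comparing actions.} Define $z_T$ and $h^\pm_{T,R}$ for $L^\pm$ as in \eqref{eq:hT}; again $z\mapsto z_T$ is a diffeomorphism. The orbit of $H^\pm$ labeled by $z$ has the same positions at times $-T$ and $T$ as the orbit of $H_0$ labeled by $z_T$. The difference of their actions is $h^\pm_{T,R}(z_T)$. To see this, note that $p\cdot dx-H_0\,dt$ and $\eta\cdot d\xi$ differ by an exact form, and that $p\cdot dx$ vanishes on the two closing segments, placed at times $T$ and $-T$.

So each orbit of $H^+$ is paired with an orbit of $H^-$ having the same endpoints, and the action of the first minus the action of the second is
\[
\Delta(z_T)=h^+_{T,R}(z_T)-h^-_{T,R}(z_T).
\]
Let $C$ be a constant, independent of $R$, which bounds $|\Delta|$ and the distance from $z_T$ to every point of the corresponding orbits of $L^\pm$. If $|z_T|\le R-C$, then both are orbits of the periodic systems, and $\Delta>0$. If $|z_T|\ge R+2\sqrt R$, then both are constant, and $\Delta=0$.

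\smallskip
\emph{Step 3: The function $S$.} Let $\tilde\sigma_R\colon P\to[0,1]$ equal $1$ for $R-\sqrt R\le|z|\le R+3\sqrt R$ and vanish unless $R-2\sqrt R\le|z|\le R+4\sqrt R$, with derivatives of each positive order $O(R^{-1/2})$. Fix $\chi_4\ge0$ of integral one, supported in $(T-1,T)$, and define
\[
S_0(z)=2C\tilde\sigma_R(z)+\epsilon_1\beta(z/R_1),\qquad S=\chi_4(t)\,S_0\circ\Psi_t^{-1}.
\]
We choose $R$ large, then $R_1$ large, and then $\epsilon_1>0$ small. The derivatives of $S_0$ are then small, and $H^-=H_0$ for $t\in[T-1,T]$. Hence $H^-+S$ is negatively curved, which completes \eqref{it:curv}. Since $\int\tilde\sigma_R=O(R^{2m-1/2})$, property \eqref{it:vol} follows from \eqref{eq:gain}.

For $t\in[T-1,T]$, adding $S$ to $H_0$ lowers the Lagrangian at $(x,\dot x)$ by
\[
\min_p\big\{\tfrac12|p-\dot x|^2+S(t,x,p)\big\}.
\]
As $S$ is bounded independently of $R$, the minimum is attained within a bounded distance of $p=\dot x$. It follows that, along the projection of the $H^-$-orbit corresponding to $z_T$, the action drops by at least the minimum of $S_0$ over a ball about $z_T$ whose radius is independent of $R$.

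For large $R$, this drop is at least $2C$ when $R-C\le|z_T|\le R+2\sqrt R$, which is the only region where $\Delta$ can be negative. For large $R_1$, it is at least $\epsilon_1$ for all the points $z_T$ which come from orbits of $H^+$ meeting the compact set $\supp(H^+-H^-)$. In every case the sum of $\Delta$ and the drop is positive. This proves \eqref{it:len}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS} A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao, \emph{Sharp systolic inequalities for Reeb flows on the three-sphere}, Invent. Math. 211 (2018).

\bibitem{AG} A.~Agrachev and R.~Gamkrelidze, \emph{Feedback-invariant optimal control theory and differential geometry I: Regular extremals}, J. Dynam. Control Systems 3 (1997).

\bibitem{AD} J.~C. \'Alvarez Paiva and C.~Dur\'an, \emph{Geometric invariants of fanning curves}, Adv. in Appl. Math. 42 (2009).

\bibitem{BH} C.~B\"ar and B.~Hanke, \emph{Local flexibility for open partial differential relations}, Comm. Pure Appl. Math. 75 (2022).

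\bibitem{BI1} D.~Burago and S.~Ivanov, \emph{On asymptotic volume of Finsler tori, minimal surfaces in normed spaces, and symplectic filling volume}, Ann. of Math. 156 (2002).

\bibitem{BI2} D.~Burago and S.~Ivanov, \emph{Boundary distance, lens maps and entropy of geodesic flows of Finsler metrics}, Geom. Topol. 20 (2016).

\bibitem{BK} K.~Burns and A.~Katok, \emph{Manifolds with non-positive curvature}, Ergodic Theory Dynam. Systems 5 (1985).

\bibitem{CS} M.~Cossarini and S.~Sabourau, \emph{Marked length spectrum and area of surfaces with Anosov geodesic flow}, arXiv:2610.32489.

\bibitem{CD} C.~Croke and N.~Dairbekov, \emph{Lengths and volumes in Riemannian manifolds}, Duke Math. J. 125 (2004).

\bibitem{CDS} C.~Croke, N.~Dairbekov and V.~Sharafutdinov, \emph{Local boundary rigidity of a compact Riemannian manifold with curvature bounded above}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem{GMR} A.~Gogolev and J.~Marshall Reber, \emph{A counterexample to marked length spectrum semi-rigidity}, arXiv:2309.10882.

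\bibitem{GL} C.~Guillarmou and T.~Lefeuvre, \emph{The marked length spectrum of Anosov manifolds}, Ann. of Math. 190 (2019).

\bibitem{Iv1} S.~Ivanov, \emph{Volume comparison via boundary distances}, Proceedings of the ICM 2010, arXiv:1004.2505.

\bibitem{Iv2} S.~Ivanov, \emph{Filling minimality of Finslerian 2-discs}, Proc. Steklov Inst. Math. 273 (2011).

\bibitem{Iv3} S.~Ivanov, \emph{Local monotonicity of Riemannian and Finsler volume with respect to boundary distances}, Geom. Dedicata 164 (2013).

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{Introduction to symplectic topology}, third edition, Oxford University Press, 2017.

\end{thebibliography}

\end{document}
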